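# Integrability of Trilinear Matrix Membrane Interactions Singles Out Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every 3-form on a Euclidean space defines a trilinear membrane interaction and a first order equation of Nahm type. For SU($N$) matrices with $N\ge3$, any mass, and any 3-form that does not decouple, the equation is shown to be algebraically integrable exactly when the dimension is 3. In particular, the 7-dimensional octonionic equation is not integrable. Its Poisson Bracket form has exactly 28 colour-invariant local conserved charges, allowing any number of derivatives, and no local Lax pair. Exactly 14 of these charges survive for commutators and Moyal Brackets.

## Introduction

A bosonic membrane in the light-cone gauge is Yang–Mills quantum mechanics with commutators replaced by Poisson Brackets (PBs), and Moyal Brackets interpolate between the two [1]. Curtright, Fairlie and Zachos [2] added trilinear interactions to this system in 3 and in 7 dimensions. They showed that the associated first order equation is integrable in 3 dimensions, with a Lax pair of the type found in [3]. They left the 7-dimensional case undecided.

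We consider the general interaction

$$\mathcal L_I=\tfrac13 f^{\mu\nu\kappa}X^\mu\{X^\nu,X^\kappa\},\tag{1}$$

where $f\neq0$ is any real 3-form on $\mathbb R^d$. Its first order equation is

$$\partial_tX^\mu=imX^\mu+\tfrac i2 f^{\mu\nu\kappa}\{X^\nu,X^\kappa\}.\tag{2}$$

The substitution $X=e^{imt}Y$, $\tau=e^{imt}/m$ of [2], or $\tau=it$ when $m=0$, turns it into

$$\partial_\tau Y^\mu=\tfrac12 f^{\mu\nu\kappa}\{Y^\nu,Y^\kappa\}.\tag{3}$$

For the octonionic $f$ in $d=7$, eq. (3) is a reduction of the 8-dimensional self-duality equations [4]. Several sectors of it are integrable [5]. Its PB solutions sweep out associative 3-folds [6], and its matrix moduli spaces are studied in [7]. The closest work on the full system is that of Floratos and Leontaris [8]. They found the term that spoils the 3-dimensional Lax ansatz and suggested that the system is not integrable, while leaving open other forms of integrability. We know of no earlier proof either way.

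Assume that (3) does not decouple into equations on orthogonal subspaces. We prove the following.

**(A)** *Take commutators in a compact simple Lie algebra of rank at least 2, and any $m$. If $d>3$, eq. (2) is not algebraically integrable modulo colour. For $\mathfrak{su}(N)$, $N\ge3$, it is algebraically integrable if and only if $d=3$.*

**(B)** *For PBs, eq. (3) is equivalent to a family of Lax equations $\partial_\tau K=\{H,K\}$, with $K,H$ functions of $Y$, if and only if $d=3$.*

**(C)** *For PBs and the octonionic $f$, every colour-invariant local conserved charge of (3) is a linear combination of the $7+7+14$ charges*

$$P^\mu=\!\int\! Y^\mu,\qquad Q^\mu=\!\int\!\psi^{\mu\nu\kappa\lambda}Y^\nu\{Y^\kappa,Y^\lambda\},\qquad R_\omega=\!\int\!\psi^{\mu\nu\kappa\lambda}(\omega Y)^\mu Y^\nu\{Y^\kappa,Y^\lambda\}.\tag{4}$$

*Here $\psi$ is the 4-form dual to $f$, and $\omega\in\mathfrak g_2$. There is no colour-covariant local Lax pair, of any differential order, in which $K$ depends on the fields.*

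**(D)** *For the octonionic $f$ and $N\times N$ matrices, every colour-invariant polynomial first integral of (3) of degree less than $N$ is a polynomial in the 14 traces $P^\mu,Q^\mu$. For formal Moyal Brackets, these 14 charges span the conserved integrals of star-polynomials.*

The charges $Q$ and $R$ are fluxes of a type familiar from moment conditions and multi-moment maps [9]. The point of (C) is that there are no others. The proof of (A) uses the method of Ziglin, Morales–Ramis and Ayoul–Zung [10]. Its new step reads the splitting of an arbitrary $f$ off the formal monodromy of a variational equation.

After fixing notation, we treat Lax pairs, then the 7-dimensional charges, and finally matrices in arbitrary dimension. Boundary terms are discarded throughout.

## Notation and Preliminaries

The membrane coordinates are $\xi=(\alpha,\beta)$, and $\{F,G\}=F_\alpha G_\beta-F_\beta G_\alpha$. Put $(x\times y)^\mu=f^{\mu\nu\kappa}x^\nu y^\kappa$. Dot and cross products are extended complex-bilinearly. With $u=Y_\alpha$ and $v=Y_\beta$, eq. (3) reads $\partial_\tau Y=u\times v$.

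Our standing assumption is that $f$ is *indecomposable*: no proper nonzero subspace $\Pi\subset\mathbb R^d$ has $\Pi\times\Pi^\perp=0$. This holds whenever some map $x\times$ has a 1-dimensional kernel, as it does for the octonions.

A vector field on an $n$-dimensional variety is *algebraically integrable* if it belongs to a set of $n-l$ independent commuting vector fields with $l$ independent common first integrals, all of them algebraic. This is Bogoyavlenskij's notion [11], and it includes Liouville integrability. For a compact colour algebra $\mathfrak g$, with complex adjoint group $G$, we apply it on $\mathfrak g_{\mathbb C}^{\,d}/G$.

A *local charge* is $\int\rho\,d^2\xi$, where $\rho$ is a smooth function of $\tau,\xi,Y$ and finitely many $\xi$-derivatives of $Y$. The density need only be defined on a connected open set of these variables on which $u,v$ are independent. Charges with the same variational derivative $\eta$ are identified. A charge is *conserved* if $D_\tau\rho$ has zero variational derivative, where $D$ denotes total derivatives computed with (3). It is *colour-invariant* if the same is true of its variation under $\delta Y=\{\Lambda(\xi),Y\}$, for every $\Lambda$.

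For the octonionic $f$ we fix the sign of $\psi$ by

$$f^{\mu\nu\kappa}f^{\mu\lambda\rho}=\psi^{\nu\kappa\lambda\rho}+\delta^{\nu\lambda}\delta^{\kappa\rho}-\delta^{\nu\rho}\delta^{\kappa\lambda}.\tag{5}$$

Let $F$ be antisymmetric and $z^\mu=\frac12f^{\mu\nu\kappa}F^{\nu\kappa}$. Contracting (5) with $k^\nu z^\kappa F^{\lambda\rho}$ gives

$$\psi^{\nu\kappa\lambda\rho}k^\nu z^\kappa F^{\lambda\rho}=-k^\nu f^{\kappa\lambda\rho}F^{[\nu\kappa}F^{\lambda\rho]}.\tag{6}$$

We use these standard facts about $G_2$ [12].

- The stabilizer of $\psi$ in $\mathfrak{gl}(7)$ is $\mathfrak g_2$.
- The 3-forms split as $\mathbf 1\oplus\mathbf 7\oplus\mathbf{27}$, where $\mathbf 7$ consists of the contractions $\iota_k\psi$.
- The action of symmetric matrices on $f$ is an isomorphism onto $\mathbf 1\oplus\mathbf{27}$.
- The map $\omega\mapsto\omega\wedge f$ is injective on 2-forms.

## Lax Pairs and 3 Dimensions

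For $f=\epsilon$, eq. (3) is equivalent to $\partial_\tau K=\{H,K\}$ for all $\zeta$ [2,3], where

$$K=Y^1+iY^2-2\zeta Y^3-\zeta^2(Y^1-iY^2),\qquad H=iY^3+i\zeta(Y^1-iY^2).\tag{7}$$

For matrix polynomials modulo conjugation, Beauville [13] showed that a generic level set of the characteristic polynomial is an affine Jacobian. The Lax flows commute and span its tangent spaces. They are generated by homogeneous vector fields, and (3) is one of them. This gives integrability for $\mathfrak{su}(N)$ when $m=0$.

For $m\ne0$, let $\chi$ be the ratio of a cubic to a quadratic spectral invariant. Multiply a basis of the Lax fields by powers of $\chi$ to make them scale invariant. They then commute with each other and with (2), and are independent of (2). The scale invariant ratios of spectral invariants supply the required first integrals. This proves the positive half of (A).

For the converse in (B), put $k=\nabla K$ and $h=\nabla H$. A Lax equation follows from (3) precisely when

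$$\iota_kf=h\wedge k.\tag{8}$$

To recover (3) from a family of such equations, the vectors $k$ must span $\mathbb C^d$.

Take one $k\ne0$. Indecomposability gives $\iota_kf\ne0$, so contracting (8) with $k$ gives $k\cdot k=h\cdot k=0$. Normalize $k=e_1+ie_2$ with $e_1,e_2$ orthonormal, and shift $h$ by a multiple of $k$ so that $h\cdot\bar k=0$. Contraction with $\bar k$ now gives $h=i\,e_1\times e_2=ic\,e_3$, with $c>0$ and $e_3$ a unit vector. The real and imaginary parts of (8) say that

$$f=c\,e_1\wedge e_2\wedge e_3+e_3\wedge\omega+f',$$

where $\omega$ and $f'$ are forms on the orthogonal complement of $\Pi=\langle e_1,e_2,e_3\rangle$.

Choose a second solution $(k',h')$ of (8) with $k'\cdot e_3\neq0$. Choose also $z\ne0$ in the complex span of $e_1,e_2$ with $z\cdot k'=0$. Then $k'\times z=(h'\cdot z)k'$. The left side is a nonzero vector of $\Pi_{\mathbb C}$, so $k'\in\Pi_{\mathbb C}$. The identity $k'\wedge\iota_{k'}f=0$ then forces $\omega=0$. Hence $\Pi\times\Pi^\perp=0$ and $d=3$, which proves (B).

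## Membrane Charges in 7 Dimensions

Let $f$ be octonionic, and consider a conserved colour-invariant local charge, which we may take to be real. We first show that its variational derivative $\eta$ contains at most first derivatives of $Y$.

The linearization of $u\times v$ is the self-adjoint operator $\mathcal V=u\times D_\beta-v\times D_\alpha$. Conservation is therefore equivalent to $D_\tau\eta+\mathcal V\eta=0$. Let $L$ be the linearization of $\eta$, which is self-adjoint because $\eta$ is a variational derivative [14]. Linearizing the conservation condition gives

$$\big((D_\tau L)+L\mathcal V+\mathcal VL\big)y=y_\beta\times D_\alpha\eta-y_\alpha\times D_\beta\eta.\tag{9}$$

Colour invariance says that $\eta\cdot\{\Lambda,Y\}$ has zero variational derivative, that is,

$$L\{\Lambda,Y\}=\{\Lambda,\eta\}.\tag{10}$$

Suppose $L$ has order $n\ge2$. Regard its principal symbol $\sigma$, at a real covector $p\neq0$, as a bilinear form on $\mathbb C^7$. It obeys $\sigma^T=(-1)^n\sigma$. The symbol of $\mathcal V$ is $w\times$, where $w=w(p)=p_\beta u-p_\alpha v$. The terms of order $n+1$ in (9) and (10) give

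$$\sigma(x,w\times y)=\sigma(w\times x,y),\qquad \sigma(w,\cdot)=\sigma(\cdot,w)=0.\tag{11}$$

Put $\hat w=w/|w|$, and let $E$ be the 3-dimensional eigenspace on which $\hat w\times=i$. By (11), $\sigma$ is determined by its restriction to $E\times E$ and the complex conjugate of that restriction. For $a,b,e\in E$,

$$a\times b\in\bar E,\qquad a\times\bar e=i(a\cdot\bar e)\hat w,\qquad (a\times b)\times\bar e=2(a\cdot\bar e)b-2(b\cdot\bar e)a.\tag{12}$$

The first two relations follow from invariance under the SU(3) fixing $\hat w$. The third follows by polarizing $x\times(x\times y)=(x\cdot y)x-(x\cdot x)y$.

Now evaluate the terms of order $n$ in (9) on $a,b\in E$. The right side does not contribute, since $n\ge2$. The subleading symbol $\sigma_1$ of $L$ enters as $\sigma_1(a,w\times b)-\sigma_1(w\times a,b)=0$. What remains is

$$(D_\tau\sigma)(a,b)+(\partial_{p_i}\sigma)(a,D_iw\times b)-(D_i\sigma)(\partial_{p_i}w\times a,b)=0,\tag{13}$$

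summed over $i=\alpha,\beta$.

*The symbol contains at most first derivatives.* Suppose the highest derivatives in $\sigma$ have order $\ell\ge2$. In (13), vary the derivatives of order $\ell+1$ by $\delta Y_I=q^Iz$, with $q\in\mathbb R^2$ and $z\in\mathbb R^7$. Write

$$\sigma'[z]=\sum_{|I|=\ell}q^Iz\cdot\partial\sigma/\partial Y_I .$$

This form also obeys (11). By (12), the $E$-component of $w(q)\times a$ is $i\kappa a$, where $\kappa=w(q)\cdot\hat w$. So the variation of (13) is

$$\sigma'[\,w(q)\times z-i\kappa z\,](a,b)=0 .$$

The eigenvalues of $w(q)\times$ are $0$ and $\pm i|w(q)|$, while $0<|\kappa|<|w(q)|$ for generic $q$. Hence $\sigma'=0$, a contradiction.

*The symbol vanishes.* At any given point, a unimodular linear change of $\xi$ and a rescaling of $p$ arrange that $p=(0,1)$, $w=u$, $|u|=1$ and $v\perp u$. Write $v=c+\bar c$ with $c\in E$. Denote by $\sigma_u[x]$ and $\sigma_v[x]$ the derivatives of $\sigma$ with respect to $u$ and $v$ in the direction $x$.

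Eq. (13) is affine in $Y_{\beta\beta},Y_{\alpha\beta},Y_{\alpha\alpha}$. Their coefficients give, for every $x$,

$$\sigma_v[u\times x-ix](a,b)=0,\tag{14}$$

$$\sigma_u[u\times x-ix](a,b)+\sigma_v[x\times v](a,b)+n\,\sigma(a,x\times b)=0,\tag{15}$$

$$\sigma_u[x\times v](a,b)+\sigma_u[x](v\times a,b)+(\partial_{p_\alpha}\sigma)(a,x\times b)=0.\tag{16}$$

In (15) we used $\partial_{p_\beta}\sigma=n\sigma$, and dropped $\sigma_v[x](v\times a,b)$, which vanishes by (11) and (12). From (14), and from (15) with $x=u$ and $x=\bar e$, we obtain on $E\times E$

$$\sigma_v[u]=\sigma_v[\bar e]=0,\qquad \sigma_u[u]=\sigma_v[c]+n\sigma,\qquad 2i\,\sigma_u[\bar e]=\sigma_v[\bar e\times\bar c].\tag{17}$$

In particular, $\sigma(a,b)$ is holomorphic in $c$.

The other components occurring in (16) are found by differentiating (11). Under any variation of $u$ or $p$,

$$\begin{aligned}
\delta\sigma(u,b)&=-\sigma(\delta w,b),\\
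2i\,\delta\sigma(a,\bar e)&=\sigma(a,\delta w\times\bar e)-\sigma(\delta w\times a,\bar e),\\
2i\,\delta\sigma(\bar e,b)&=\sigma(\delta w\times\bar e,b)-\sigma(\bar e,\delta w\times b).
\end{aligned}\tag{18}$$

Put $x=r\in E$ in (16). Note that $r\times v=r\times c+i(r\cdot\bar c)u$ and $v\times a=c\times a-i(a\cdot\bar c)u$. Use (17) for the first term, (18) with $\delta w=r$ for the second, and (18) with $\delta w=-v$ for the third. Multiplied by $2i$, the three terms are

$$\begin{aligned}
&-2(c\cdot\bar c)\,\sigma_v[r](a,b)-2n(r\cdot\bar c)\,\sigma(a,b),\\
&-\sigma(c\times a,r\times b)-2(a\cdot\bar c)\,\sigma(r,b),\\
&+\sigma(c\times a,r\times b)+2(r\cdot\bar c)\,\sigma(a,b)-2(b\cdot\bar c)\,\sigma(a,r).
\end{aligned}$$

Their sum vanishes on an open set of $c$. It is linear in $\bar c$, with coefficients holomorphic in $c$. The coefficients must therefore vanish:

$$\sigma_v[r](a,b)\;c+(n-1)\,\sigma(a,b)\;r+\sigma(r,b)\;a+\sigma(a,r)\;b=0.\tag{19}$$

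Since $\dim E=3$, generic $a,b$ form a basis together with $c$. Set $r=a$. The component of (19) along $a$ is then $n\,\sigma(a,b)=0$. Thus $\sigma=0$, and $L$ has order at most 1. This last step fails for $d=3$, where $\dim E=1$.

*First order charges.* Self-adjointness now makes $\partial\eta/\partial u$ and $\partial\eta/\partial v$ antisymmetric matrices. Hence $\eta$ is locally affine in $u$ and in $v$, and the coefficient of its bilinear part is a 3-form $C$.

Eq. (10) with $\Lambda=\alpha,\beta$ excludes explicit dependence on $\xi$. With $\Lambda=\alpha\beta$ it gives $(u\cdot\partial_u-v\cdot\partial_v)\eta=0$, which excludes terms linear in $u$ alone or $v$ alone. Thus $\eta=g+C(\cdot,u,v)$, with $g,C$ functions of $\tau,Y$. Self-adjointness requires both forms to be closed in $Y$.

Locally, then, $g=dU$, $C=dB$, and we may take $\rho=U+B(u,v)$. Up to a divergence,

$$D_\tau\rho=\partial_\tau U+(\iota_{\nabla U}f+\partial_\tau B)(u,v)+C(u\times v,u,v).\tag{20}$$

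These terms contain 0, 2 and 4 membrane derivatives, so each has zero variational derivative separately.

The last term is quadratic in $u$, and minus its $u$-Hessian multiplies $Y_{\alpha\alpha}$ in its variational derivative. It must therefore vanish identically. That is, $C$ vanishes on all associative planes $\langle u,v,u\times v\rangle$.

Such 3-forms make up a $G_2$-module. It contains $\mathbf 7$, by (6) with $F=u\wedge v$. It contains neither $\mathbf 1$ nor $\mathbf{27}$, because a symmetric matrix acting on $f$ gives, on an associative plane, its trace over that plane. Hence $C=\iota_k\psi$ for a vector field $k$. The condition $dC=0$ says that $k$ preserves $\psi$, so its Jacobian lies in $\mathfrak g_2\subset\mathfrak{so}(7)$. It is thus a Killing field, $k=k_0+\omega Y$ with $\omega\in\mathfrak g_2$.

The middle term of (20) gives $d\,\iota_{\nabla U}f+\partial_\tau C=0$. The first summand is the Hessian of $U$ acting on $f$, and lies in $\mathbf 1\oplus\mathbf{27}$. The second lies in $\mathbf 7$. So $U$ is affine and $k$ is independent of $\tau$. The first term of (20) makes $\nabla U$ independent of $\tau$.

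These conditions are also sufficient, and their solutions are the charges (4). The 28 variational derivatives are independent on every open set, so the coefficients are constant on the connected domain. This proves the first part of (C).

*Absence of Lax pairs.* Suppose $D_\tau K=\{H,K\}$, with $H,K$ local and possibly complex, and $\delta K=\{\Lambda,K\}$ under colour transformations. Then $\int\phi(K)$ is a conserved invariant charge for every polynomial $\phi$.

Suppose $K$ depends on the fields, through derivatives of order exactly $\ell\ge0$. The variational derivative of this charge is linear in $\phi'(K),\dots,\phi^{(\ell+1)}(K)$. The last coefficient is $(-1)^\ell K'(DK)$, where

$$K'(q)=\sum_{|I|=\ell}q^I\,\partial K/\partial Y_I .$$

Varying the derivatives of order $\ell+1$ by $q^Iz$ moves $DK$ by $(K'(q)\cdot z)\,q$. These directions span $\mathbb C^2$, so $K'(DK)\ne0$ on some open set.

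Choose 29 points of that set with distinct values of $K$. By Hermite interpolation, for each point there is a $\phi$ whose variational derivative is nonzero there and zero at the other 28. This gives 29 independent charges, which is impossible. The proof of (C) is complete.

## Commutator and Moyal Bracket Charges

Let $\mathcal C$ be the span of cyclic words of positive length in $Y^1,\dots,Y^7$. Let $D$ be the derivation given by (3) with commutators. We claim that its kernel in $\mathcal C$ is spanned by

$$P^\mu=\operatorname{Tr}Y^\mu,\qquad Q^\mu=\psi^{\mu\nu\kappa\lambda}\operatorname{Tr}Y^\nu[Y^\kappa,Y^\lambda].$$

Clearly $DP=0$. Identity (6) also holds under a trace, with $k$ constant and $F^{\mu\nu}=[Y^\mu,Y^\nu]$. It expresses $DQ$ through $\operatorname{Tr}Y^{[\nu}Y^\kappa Y^\lambda Y^{\rho]}$, which vanishes by cyclicity.

Conversely, let $J\neq0$ be a homogeneous element of the kernel. Evaluate it with the formal Moyal product $Y\star Z=YZ+\frac\hbar2\{Y,Z\}+\cdots$, and integrate over $\xi$. The variational derivative is the Moyal evaluation of the cyclic gradient of $J$. It is nonzero, because polynomials in $\xi$ with this product form the Weyl algebra, which satisfies no polynomial identity.

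Its lowest coefficient in $\hbar$ comes from a conserved invariant PB charge. The coefficient of $\hbar^j$ has $2j$ derivatives. By (C), either $J$ is linear, or it has degree 3 or 4 and begins at order $\hbar$. In degree 3, subtracting a combination of the $Q^\mu$ removes the term of order $\hbar$, and so leaves zero.

In degree 4 the density is $\frac\hbar2B_{\mu\nu}(Y)\{Y^\mu,Y^\nu\}+O(\hbar^2)$, where $dB=\iota_k\psi$ and $k=\omega Y\neq0$. Since $DJ=0$ is an identity of cyclic words, we may equally evaluate it on a 4-dimensional phase space, with the same $B$. The leading term must then be conserved by the PB flow there.

On that space $F^{[\nu\kappa}F^{\lambda\rho]}$, with $F^{\mu\nu}=\{Y^\mu,Y^\nu\}$, is a nonzero multiple of the Jacobian of $Y^\nu,Y^\kappa,Y^\lambda,Y^\rho$. By (6), conservation requires $\int Y^*(k\wedge f)=0$ for all compactly supported $Y:\mathbb R^4\to\mathbb R^7$. Hence $d(k\wedge f)=0$, so $\omega\wedge f=0$ and $\omega=0$. This contradiction proves the claim, and with it the Moyal part of (D).

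For $N\times N$ matrices, the invariant polynomials are generated by traces, with no relations in degree at most $N$ [15]. It remains to find the kernel of $D$ on the symmetric algebra of $\mathcal C$.

No nonzero combination of $P,Q$ lies in $D\mathcal C$, since the quadratic words form $\mathbf 1\oplus\mathbf{27}$ and the $Q^\mu$ form a $\mathbf 7$. So $\mathcal C=\langle P,Q\rangle\oplus\mathcal C'$ for a graded complement $\mathcal C'\supset D\mathcal C$, on which $D$ is injective. Then $D$ is injective on every positive tensor power of $\mathcal C'$, as one sees from the component of highest degree in the first factor. Its kernel on the symmetric algebra is therefore $\mathbb C[P,Q]$. This proves (D).

## Matrices in Arbitrary Dimension

Let $f$ be any indecomposable 3-form, and let $\mathfrak g$ be compact and simple, of rank at least 2. Assume that (2) is algebraically integrable. We show that $d=3$.

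Following Ayoul and Zung, regard a vector field $V$ on an $n$-dimensional variety as the function $p\cdot V$ on the cotangent bundle. Integrability implies:

> $(*)$ There are $n$ independent algebraic functions on the cotangent bundle that Poisson commute with each other and with $p\cdot V$.

The solution we shall use has a nontrivial colour stabilizer, so the theorems of [10] do not apply directly. We include the necessary versions of their arguments.

*Passing to leading parts.* Suppose a scaling of the coordinates by powers of $\varepsilon$ takes $V$ to $\varepsilon^k(V_0+O(\varepsilon))$. Then $(*)$ for $V$ implies $(*)$ for $V_0$.

To see this, let $\mathcal F$ be the field generated by the $n$ functions. Expand its elements in Puiseux series in $\varepsilon$, and let $\mathcal F_0$ be the field generated by their leading coefficients. The lifted scaling is canonical, so these coefficients commute with each other and with $p\cdot V_0$. Choose $2n-\operatorname{trdeg}\mathcal F_0$ homogeneous coordinates that are algebraically independent over $\mathcal F_0$. They are also independent over $\mathcal F$, since the leading part of a relation would be a relation over $\mathcal F_0$. Hence $\operatorname{trdeg}\mathcal F_0\ge n$, as required.

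The scaling $X\to X/\varepsilon$ removes the mass. So $(*)$ holds for the vector field $V$ of (3).

*A family of solutions.* Let the orthonormal triple $e_1,e_2,e_3$ maximize $f$, and rescale the fields so that the maximum is 1. Then $|x\times y|\le|x||y|$ and $e_i\times e_j=\epsilon_{ijk}e_k$. Let $\Pi$ be the span of the triple.

Let $T_1,T_2,T_3$, with $[T_i,T_j]=\epsilon_{ijk}T_k$, span the $\mathfrak{su}(2)$ of a root $\theta$. Let $T_0$ be a generic element of $\ker\theta$ in the Cartan subalgebra. For every real $x\ne0$,

$$Y(\tau)=x\otimes T_0-\frac1\tau\sum_{i=1}^3e_i\otimes T_i\tag{21}$$

solves (3). For $x\in\Pi$ this is a standard model solution of Nahm's equation [16]. We shall vary $x$ over all of $\mathbb R^d$.

The identity component of the stabilizer of (21) is the torus $Z$ with Lie algebra $\mathfrak z=(\ker\theta)_{\mathbb C}$. The variational equation is

$$\dot y=\Big((x\times)\otimes\operatorname{ad}T_0+\frac M\tau\Big)y,\qquad M=-\sum_i(e_i\times)\otimes\operatorname{ad}T_i.\tag{22}$$

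The residue $M$ is independent of $x$.

*Removing colour.* Let $\mathcal S$ be the complex affine subspace through $Y(1)$ orthogonal to $[\mathfrak g,Y(1)]$. It is $Z$-invariant. It contains the curve (21), since $\sum_i[e_i\cdot Y(1),T_i]=0$.

Because $\mathcal S$ is transverse to the orbit of $Y(1)$, the set $G\mathcal S$ is dense. Every root occurs as a weight of $Z$ on $\mathcal S$, so $Z$ acts with finite generic stabilizer. It follows that $\dim\mathcal S/Z=(d-1)\dim\mathfrak g$, and that $\mathcal S/Z\to\mathfrak g_{\mathbb C}^{\,d}/G$ is dominant and generically finite.

Project $V$ onto $\mathcal S$ along the colour orbits. The result is a rational $Z$-invariant vector field, equal to $V$ on (21), and it satisfies $(*)$ on $\mathcal S/Z$. Write the points of $\mathcal S$ as $Y(\tau)+y$, with $y$ in a $Z$-invariant complement of the direction $\sum_i e_i\otimes T_i$. The scaling $y\to\varepsilon y$ shows that $(*)$ holds, modulo $Z$, for the linearized field

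$$\dot\tau=1,\qquad\dot y=\mathcal B(\tau)y.\tag{23}$$

The linear system (23) is rationally equivalent to the quotient of (22) by the subsystem spanned by its rational solutions $[\Lambda,Y(\tau)]$ and $\dot Y(\tau)$.

*The Stokes matrices are trivial.* We use three facts about a linear system at $\tau=\infty$ [17, Ch. 8].

1. Its differential Galois group contains the exponential torus and the Stokes matrices. The torus acts by distinct characters on formal solutions with distinct exponential factors.
2. The logarithm of a Stokes matrix is strictly block triangular for some ordering of those factors.
3. The monodromy is conjugate to the product of the formal monodromy and the Stokes matrices.

Let $\Phi$ be the fundamental matrix of (23) that equals 1 at a regular point. It commutes with $Z$, and hence so does the Galois group. Put

$$y=\Phi a,\qquad p=\Phi^{-T}b,\qquad \mathcal H=p_\tau+p\cdot\mathcal By .$$

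The coordinates $(\tau,a;\mathcal H,b)$ are canonical. Over generic $a$, the cotangent bundle of the quotient is $\{b\cdot\mathfrak za=0\}/Z$.

In these coordinates, a rational function commuting with $\mathcal H$ is independent of $\tau$. It therefore has constant coefficients, and is unchanged by a Galois automorphism $\Phi\to\Phi g$. Equivalently, it is invariant under $(a,b)\to(ga,g^{-T}b)$. So it commutes with $b\cdot\Gamma a$ for every $\Gamma$ in the Lie algebra of the Galois group. The same follows for algebraic first integrals, since the coefficients of their minimal polynomials are rational first integrals.

By $(*)$, the flows of the functions $b\cdot\Gamma a$ are thus tangent to Lagrangian level sets. Their mutual brackets $b\cdot[\Gamma,\Gamma']a$ must vanish, so $[\Gamma,\Gamma']a\in\mathfrak za$ for generic $a$. Consequently $[\Gamma,\Gamma']$ is a scalar on each weight space of $Z$, and it vanishes if it is nilpotent.

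Take $\Gamma$ generic in the Lie algebra of the exponential torus, and let $\Gamma'$ be the logarithm of a Stokes matrix. By facts 1 and 2, their commutator is nilpotent, and is nonzero unless $\Gamma'=0$. So all Stokes matrices of (23) are trivial.

By fact 3, the formal monodromy of (23) is conjugate to its actual monodromy. The only finite singularity of (22) is the simple pole with residue $M$. Therefore **every eigenvalue of the formal monodromy of (23) lies in the finite set $\exp(2\pi i\operatorname{spec}M)$, which is independent of $x$.**

*The formal monodromy.* Since $\mathfrak g$ is simple of rank at least 2, some root other than $\pm\theta$ is not orthogonal to $\theta$. Its $\theta$-string is an $\mathfrak{su}(2)$-module $W\subset\mathfrak g_{\mathbb C}$ of spin $j>0$. On $W$ we have $\operatorname{ad}T_i=-iJ_i$, with $J_i$ the spin matrices, and we normalize $T_0$ so that $\operatorname{ad}T_0=i$ there. On $\mathbb C^d\otimes W$, eq. (22) becomes

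$$\dot y=\Big(A(x)+\frac1\tau\sum_{i=1}^3A(e_i)\otimes J_i\Big)y,\qquad A(x)=i\,x\times.\tag{24}$$

Let $\lambda(x)$ be the largest eigenvalue of the Hermitian matrix $A(x)$, and let $\mathcal P$ be its eigenprojector. Both are analytic on the dense open set $\Omega$ where the number of distinct eigenvalues is maximal. Differentiating $A\mathcal P=\lambda\mathcal P$ there gives $\mathcal PA(e_i)\mathcal P=(\partial_i\lambda)\mathcal P$.

Formal block diagonalization of (24) thus gives, for the factor $e^{\lambda\tau}$, the block

$$\lambda+\frac1\tau\sum_{i=1}^3(\partial_i\lambda)J_i+O(\tau^{-2}).$$

Its formal monodromy has the eigenvalue $e^{2\pi ij\gamma}$, where $\gamma(x)$ is the length of the projection of $\nabla\lambda$ onto $\Pi$. Since $\lambda\ne0$, this block survives the quotient by rational solutions. We conclude that **on $\Omega$, the values of $\gamma$ lie in a fixed closed discrete subset of $\mathbb R$.**

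Write $x=x_\parallel+x_\perp$ with respect to $\Pi$. For the octonions, $\lambda=|x|$ and $\gamma=|x_\parallel|/|x|$, which is already a contradiction.

*The form splits.* For general $f$, the function $\lambda(x)$ is the operator norm of $x\times$. It is a seminorm bounded by $|x|$, so $|\nabla\lambda|\le1$. Since $\Pi$ is closed under the cross product, $x_\perp\times e$ is orthogonal to $\Pi$ for $e\in\Pi$. For a unit vector $e\in\Pi$ orthogonal to $x_\parallel$, therefore,

$$\lambda(x)^2\ge|x\times e|^2=|x_\parallel|^2+|x_\perp\times e|^2.\tag{25}$$

With Euler's relation $\lambda=x\cdot\nabla\lambda$, this gives on $\Omega$

$$|x_\parallel|\le\lambda(x)\le\gamma\,|x_\parallel|+\sqrt{1-\gamma^2}\;|x_\perp|.\tag{26}$$

Hence $1-|x_\perp|/|x_\parallel|\le\gamma\le1$. By discreteness there is a $\delta>0$ such that $\gamma=1$ whenever $x\in\Omega$ and $|x_\perp|<\delta|x_\parallel|$. Then (26) gives $\lambda=|x_\parallel|$, and by continuity this holds throughout that cone.

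Given any unit $e\in\Pi$ and any $x_\perp$, choose a large $x_\parallel$ orthogonal to $e$. Eq. (25) forces $x_\perp\times e=0$. Thus $\Pi\times\Pi^\perp=0$, and $d=3$. This completes the proof of (A).

For example, (A) applies to the commutator form of the nine evolution equations of the 9-dimensional system in [2], when its six constraints are omitted. There the cross product with the first coordinate vector has a 1-dimensional kernel. It does not conflict with the constrained system of [2] or with the tops of [5], which are invariant subsystems.

These results leave out the colour algebra $\mathfrak{su}(2)$, transcendental matrix integrals, and nonlocal membrane charges. It also remains open whether, at fixed $N\ge3$, the octonionic equation has further polynomial integrals of degree $N$ or more. By (A), they could not make it algebraically integrable.
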